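\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Self-Assembly in Nematic Suspensions]{Binding and Self-Assembly of Particles in Nematic Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ identical rigid particles, of general shape and anchoring, in a nematic liquid crystal. The energy is minimized over the $\Sp^2$-valued director and over the positions and orientations of the particles. Assuming only that a single particle distorts the director, we prove that the minimal energies satisfy $\cE_{2N}<2\cE_N$ for every $N$. It follows that two particles always form a bound state, that ground states exist for some $N$ in every interval $(M,2M]$, and that for any $N$ a minimizing sequence breaks into at most $\log_2(N+1)$ bound clusters. We also show that low-energy states are aggregated, however small the concentration. The proofs need no information on the uniqueness, symmetry or multipole moments of minimizers. For balls with homeotropic anchoring we construct, for every $N$, an equilibrium chain whose gaps are bounded above and below independently of $N$.
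\end{abstract}

\maketitle

\section{Introduction}

This article is about the aggregation of colloidal particles in a nematic liquid crystal. A particle that imposes an alignment on the surrounding molecules distorts the nematic at long range, and particles interact through these distortions. In experiments the outcome is self-assembly: droplets line up in chains without touching \cite{PSLW}, and solid spheres form crystals \cite{MSTRZ}.

The usual explanation is the electrostatics analogy \cite{BdG,LPCS}, which replaces each particle by a multipole source for the linearized equation. Alama, Bronsard, Lamy and Venkatraman \cite{ABLV} proved a far-field expansion around one particle, and identified its $1/|x|$ coefficient with a torque. Bronsard, Lamy, Stantejsky and Venkatraman \cite{BLSV} then derived the resulting Coulomb interaction between finitely many particles of vanishing size. Other mathematical work deals with the defects around one particle \cite{ABL,ABGL,ACS}, or with the homogenization of prescribed arrays \cite{BCG,CDGP,CZ}.

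In all these results the particles are held in place. Here we let them move, and ask whether they assemble. We are not aware of an earlier existence result for bound states in this model. There are two obstacles to reading the answer off the analogy:
\begin{itemize}
\item A particle that is free to rotate has no $1/|x|$ term \cite[Corollary~1.6]{ABLV}, so the Coulomb interaction vanishes. The next coefficients depend on a minimizer which is not known to be unique or symmetric, and nothing tells us which of them are nonzero.
\item Multipole interactions have no sign, and they do not describe the distances, comparable to the particle size, at which bound states form.
\end{itemize}

We use the model of \cite{ABLV}. The reference particle is a smooth connected open set $G\subset B_1\subset\R^3$ with connected complement. Its anchoring is described by
\begin{equation}\label{eq:Fs}
F_s\colon H^{1/2}(\partial G;\Sp^2)\to[0,\infty],\quad\text{weakly lower semicontinuous and not identically }\infty .
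\end{equation}
We fix a hard-core distance $\ell>0$. A \emph{configuration} $(g,n)$ of $N$ particles consists of rigid motions $g_j(x)=x_j+R_jx$, $R_j\in SO(3)$, with $\dist(g_i(G),g_j(G))\geq\ell$ for $i\neq j$, and of a director
\[
n\in H^1_{loc}(\overline{\Omega}_g;\Sp^2),\qquad \Omega_g=\R^3\setminus\bigcup_{j=1}^N g_j(\overline G).
\]
We call $x_j$ the center of the $j$-th particle, and set
\begin{equation}\label{eq:E}
E(g,n)=\int_{\Omega_g}|\nabla n|^2+\sum_{j=1}^N F_s\big(R_j^{-1}\,n\circ g_j\big),
\qquad \cE_N=\inf_{(g,n)}E(g,n),\qquad \cE_0=0 .
\end{equation}
A \emph{ground state} is a configuration achieving $\cE_N$. By Hardy's inequality, a director of finite energy has a far-field value $n_\infty\in\Sp^2$, with $\int|n-n_\infty|^2/(1+|x|^2)<\infty$. Rotating the whole configuration leaves $E$ unchanged, so we may always take $n_\infty=e_3$. The number $\cE_1$ is finite \cite[\S1.2]{ABLV}.

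The main example is the \emph{homeotropic ball}: $G=B_1$, with $F_s=0$ if $n(x)=x$ on $\partial G$ and $F_s=\infty$ otherwise. For it we also allow $\ell=0$, meaning that the closed balls are only required to be disjoint.

Our one further assumption is that a single particle does distort the nematic:
\begin{equation}\label{eq:H}
\cE_1<F_s(p)\qquad\text{for every constant }p\in\Sp^2 .
\end{equation}
This holds for any nonconstant strong anchoring. It also holds for the Rapini--Papoular energies $W\int_{\partial G}(n\cdot\nu)^2$ and $W\int_{\partial G}(1-(n\cdot\nu)^2)$, for every $G$ and $W>0$. Indeed, a constant minimizer $p$ would satisfy $(p\cdot\nu)(\nu-(p\cdot\nu)p)=0$ on $\partial G$, whereas the normal $\nu$ takes all values in $\Sp^2$. The assumption cannot be dropped, since constant strong anchoring gives $\cE_N=0$ for all $N$.

In informal terms, the results are as follows:
\begin{itemize}
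\item identical particles always bind, and so do identical clusters of particles -- see Theorem~\ref{t:binding};
\item a suspension has no dilute low-energy state -- see Theorem~\ref{t:aggregation};
\item any number of homeotropic balls can form a chain in equilibrium -- see Theorem~\ref{t:chain}.
\end{itemize}
Throughout, $A\lesssim B$ stands for $A\leq CB$. We indicate in each section what $C$ may depend on.

\subsection{Binding of identical particles}

Placing two configurations far apart gives $\cE_{N+M}\leq\cE_N+\cE_M$. Bound states come from strict inequalities.

\begin{thm}\label{t:binding}
Assume \eqref{eq:Fs} and \eqref{eq:H}.
\begin{itemize}
\item[(i)] For every $N\geq1$ we have $\cE_{2N}<2\cE_N$.
\item[(ii)] For every $N\geq 1$, any minimizing sequence for $\cE_N$ has a subsequence along which the particles form
\[
m\leq\log_2(N+1)
\]
clusters, of sizes $N_1,\dots,N_m$, whose mutual distances tend to infinity. Up to translation, the positions and orientations in each cluster converge to those of a ground state, and $\cE_N=\cE_{N_1}+\dots+\cE_{N_m}$.
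\item[(iii)] For every integer $M\geq1$ there is $N\in(M,2M]$ for which $m=1$ always. In particular, ground states exist for $N=2$ and for infinitely many $N$.
\end{itemize}
\end{thm}

For homeotropic balls and $\ell=0$, these ground states consist of balls at finite, positive distances from each other. The attraction and the repulsion both come from the nematic alone.

The proof goes around the first obstacle above. By unique continuation, a ground state has a first nonzero multipole, of some unknown order $k$. It is described by a pair of real harmonic polynomials $(P_1,P_2)$. Two translates of the ground state can be glued with an energy change that is governed by $P_1^2+P_2^2$, up to a higher-order error. This sum of squares is never divisible by $|\xi|^2$, and it follows that some direction is attractive.

The idea of finding an attractive direction from the harmonicity of the leading interaction comes from the Skyrme model; see Manton, Schroers and Singer \cite{MSS}. The passage from strict inequalities to existence follows Lions \cite{Lions}. Existence for infinitely many charges was obtained in this way for the Faddeev model by Lin and Yang \cite{LY}.

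\begin{rem}
We do not prove that a ground state exists for every $N$. That would follow if any two \emph{different} ground states were known to bind. Their leading interaction may however vanish, or be smaller than the error in our construction.
\end{rem}

\subsection{Absence of a dilute phase}

By subadditivity the energy per particle has a limit,
\begin{equation}\label{eq:mu}
\mu=\lim_{N\to\infty}\frac{\cE_N}{N}=\inf_{N\geq1}\frac{\cE_N}{N}.
\end{equation}
Theorem~\ref{t:binding} says that no finite cluster reaches this value. The next result turns that into a statement about all configurations of low energy.

\begin{thm}\label{t:aggregation}
Assume \eqref{eq:Fs} and \eqref{eq:H}. For any $K\geq1$ and $\varepsilon>0$ there exist $R,\delta>0$ with the following property. In any configuration of $N$ particles with
\[
E(g,n)\leq N(\mu+\delta),
\]
all but at most $\varepsilon N$ of the centers have at least $K$ other centers within distance $R$.
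\end{thm}

Consider now a suspension in a container. Let $\cE_{N,L}$ be the infimum of $E$ over configurations whose particles lie in a cube of side $L$, with $n=e_3$ outside that cube.

\begin{cor}\label{c:container}
For any $K\geq 1$ and $\varepsilon>0$ there exist $R,\delta,\phi_0,N_0>0$ such that, if $N\geq N_0$ and $N/L^3\leq\phi_0$, then the conclusion of Theorem~\ref{t:aggregation} holds for every configuration in the cube with $E\leq\cE_{N,L}+\delta N$.
\end{cor}

The distance $R$ does not depend on the concentration $N/L^3$. Thus well-separated particles, which are the starting point of the electrostatics analogy, never form a low-energy state of a large suspension.

\subsection{Chains of homeotropic balls}

Our last result concerns the chains observed in \cite{PSLW}, and it covers every $N$. Take homeotropic balls with $\ell=0$, and centers $z_1e_3,\dots,z_Ne_3$ with $z_{j+1}-z_j>2$. Consider directors invariant under one half-turn:
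\begin{equation}\label{eq:T}
n(Tx)=Tn(x),\qquad T=\mathrm{diag}(-1,-1,1).
\end{equation}
Let $\cC_N$ be the infimum of $E$ over all such positions and directors. Here $n_\infty=\pm e_3$, and after a reflection in a horizontal plane we may take $n_\infty=e_3$. We use cylindrical coordinates $(r,\varphi,z)$ and write $e_r=(\cos\varphi,\sin\varphi,0)$.

\begin{thm}\label{t:chain}
There are absolute constants $c,C>0$ such that, for all $N,M\geq1$, the infimum $\cC_N$ is attained and
\begin{equation}\label{eq:chainbinding}
\cC_{N+M}\leq\cC_N+\cC_M-c .
\end{equation}
Every minimizer for $\cC_N$ with $n_\infty=e_3$ has the following properties.
\begin{itemize}
\item[(i)] It is axisymmetric: $n=\sin\psi\,e_r+\cos\psi\,e_3$, where $\psi=\psi(r,z)\in(0,\pi)$ for $r>0$.
\item[(ii)] It is an equilibrium without symmetry constraint. That is, $n$ is weakly harmonic, and the first variation of $E$ vanishes along the flow of every field $V\in C_c^\infty(\R^3;\R^3)$ which is constant near each ball.
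\item[(iii)] The gaps satisfy $c\leq z_{j+1}-z_j-2\leq C$.
\item[(iv)] The far field is dipolar: $n=e_3+p\,re_r/|x|^3+\mathcal O(|x|^{-3})$, with $p\geq N/4$.
\end{itemize}
\end{thm}

Property (ii) says in particular that the force on each ball vanishes. The proof of \eqref{eq:chainbinding} involves no expansion: two chains are joined at a fixed finite distance, using hedgehogs as barriers.

\begin{rem}
We do not prove that these chains are stable under perturbations that break \eqref{eq:T}, and we do not count their defects. For $N=1$, Alama, Bronsard and Lamy \cite{ABL} proved that the axisymmetric minimizer has exactly one defect, and asked whether it minimizes among all maps. That question is not settled here. Theorems~\ref{t:binding} and~\ref{t:aggregation} hold whatever its answer.
\end{rem}

\subsection{Plan of the article}
Section~\ref{s:split} describes how minimizing sequences split into clusters. Theorem~\ref{t:binding} is proved in section~\ref{s:binding}, Theorem~\ref{t:aggregation} in section~\ref{s:aggregation}, and Theorem~\ref{t:chain} in section~\ref{s:chain}. Appendix~\ref{a:ext} contains the proof of a standard extension lemma, in the symmetric form that we need.

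\section{Splitting into clusters}\label{s:split}

In this section constants are absolute. The basic operation is to cut a configuration along a sphere that carries little energy. Let $\varepsilon_0$ be the constant of Lemma~\ref{l:ext}.

\begin{lem}\label{l:cut}
Let $(g,n)$ be a configuration of finite energy, $y\in\R^3$, $d\geq1$ and $L>1$. Assume that the annulus $A=B_{Ld}(y)\setminus \overline B_d(y)$ meets no particle, and that
\[
\int_A|\nabla n|^2\leq M,\qquad \frac{M}{\log L}\leq\varepsilon_0 .
\]
Then there are two configurations, $(g',n')$ made of the particles in $B_d(y)$ and $(g'',n'')$ made of the others, such that
\[
E(g',n')+E(g'',n'')\leq E(g,n)+\frac{CM}{\log L}.
\]
Moreover $n'=n$ in $B_d(y)$, $n'$ is constant outside a ball, and $n''=n$ outside $B_{Ld}(y)$.
\end{lem}

\begin{proof}
Since $\int_d^{Ld}d\rho/\rho=\log L$, we can choose $\rho\in(d,Ld)$ such that the trace $f$ of $n$ on $\partial B_\rho(y)$ is in $H^1$ and
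\[
\rho\int_{\partial B_\rho(y)}|\nabla f|^2\leq\frac{M}{\log L}.
\]
As $\rho\geq1$, Lemma~\ref{l:ext} provides an extension $\tilde f$ to $\R^3$ with energy at most $CM/\log L$. Let $n'$ be equal to $n$ inside $B_\rho(y)$ and to $\tilde f$ outside. Let $n''$ be equal to $\tilde f$ inside and to $n$ outside.
\end{proof}

Take $B_d(y)$ containing all the particles and let $L\to\infty$. We see that $\cE_N$ can be approached by configurations with $n$ constant outside a ball, and after a rotation this constant is $e_3$. Two such configurations can be placed side by side, hence
\begin{equation}\label{eq:subadd}
\cE_{N+M}\leq\cE_N+\cE_M .
\end{equation}

The case $\ell=0$ relies on the following repulsion estimate.

\begin{lem}\label{l:gap}
In a configuration of homeotropic balls, suppose that two balls are at distance $h\leq1/4$. Then the Dirichlet energy in the region between them is at least $\frac\pi2\log(1+\frac1{8h})$.
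\end{lem}

\begin{proof}
Consider the segments joining the two balls, parallel to the line of centers and at distance $s\leq1/4$ from it. They lie within distance $1/2$ of the midpoint $y$ of the centers. Any other center $x$ satisfies $|x-y|^2\geq4-(9/8)^2>(3/2)^2$ by the parallelogram law, so no other ball meets these segments. Each has length at most $h+2s^2$, and the values of $n$ at its ends differ by $2\sqrt{1-s^2}\geq1$. The energy is therefore at least $\int_0^{1/4}2\pi s\,(h+2s^2)^{-1}ds$.
\end{proof}

\begin{lem}\label{l:cc}
Any minimizing sequence for $\cE_N$ has a subsequence that splits into clusters as in Theorem~\ref{t:binding}(ii), for some $m\leq N$.
\end{lem}

\begin{proof}
Along a subsequence, each distance between two centers either stays bounded or tends to infinity. This partitions the particles into $m$ clusters, of sizes $N_i$. Each cluster lies in a ball of fixed radius $d$ about one of its centers, and the concentric balls of radius $Ld$ are disjoint, with $L\to\infty$.

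Apply Lemma~\ref{l:cut} around each cluster. We obtain $m$ sequences of configurations whose energies add up to at most $\cE_N+o(1)$. By \eqref{eq:subadd}, $\cE_N=\sum_i\cE_{N_i}$ and each of these sequences is minimizing.

It remains to treat a minimizing sequence $(g^t,n^t)$, $t\to\infty$, with bounded centers. We may assume that $g_j^t\to g_j$. The sets $g_j(\overline G)$ are at distance at least $\ell$ from each other, and if $\ell=0$ they are disjoint by Lemma~\ref{l:gap}. Take cut-off functions $\chi_j$ with disjoint compact supports, equal to $1$ near $g_j(\overline G)$, and set
\[
\Phi^t(x)=x+\sum_j\chi_j(x)\big(g_j^t\circ g_j^{-1}(x)-x\big).
\]
Then $\Phi^t\to\mathrm{id}$ in $C^1$, and for large $t$ it is a diffeomorphism from $\Omega_g$ to $\Omega_{g^t}$. A subsequence of $n^t\circ\Phi^t$ converges weakly in $H^1_{loc}(\overline\Omega_g)$ to an $\Sp^2$-valued map $n$, and $\int_{\Omega_g}|\nabla n|^2\leq\liminf\int_{\Omega_{g^t}}|\nabla n^t|^2$. Moreover
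\[
(R_j^t)^{-1}n^t\circ g_j^t=(R_j^t)^{-1}(n^t\circ\Phi^t)\circ g_j\rightharpoonup R_j^{-1}n\circ g_j\qquad\text{in }H^{1/2}(\partial G).
\]
By \eqref{eq:Fs}, $(g,n)$ is a ground state.
\end{proof}

\begin{rem}\label{r:symcc}
These constructions preserve \eqref{eq:T} when all centers lie on the vertical axis and the $\chi_j$ are radial, because the extension in Lemma~\ref{l:ext} is equivariant. In the proof of \eqref{eq:subadd} the constant is then $\pm e_3$, and a reflection replaces the rotation. Hence \eqref{eq:subadd} and Lemma~\ref{l:cc} also hold for $\cC_N$.
\end{rem}

\section{Interaction of two identical clusters}\label{s:binding}

In this section we prove Theorem~\ref{t:binding}. Constants may depend on the director under consideration, but not on the translation vector $a$ introduced below.

We use two results of \cite{ABLV}. First, let $n$ be a locally minimizing harmonic map of finite energy outside a ball. Then $n$ is smooth for large $|x|$, and
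\begin{equation}\label{eq:ablv}
|n-n_\infty|\lesssim|x|^{-1},\qquad|\nabla n|^2\lesssim|x|^{-3};
\end{equation}
see \cite[Theorem~1.1 and (2.2)]{ABLV}. As explained in \cite[\S2]{ABLV}, the same holds for stationary harmonic maps, thanks to \cite{Bethuel}. Second, if $\gamma>1$ is not an integer and $|f|\lesssim|x|^{-\gamma-2}$ outside a ball, then $\Delta u_1=f$ has a solution there with $|u_1|+|x||\nabla u_1|\lesssim|x|^{-\gamma}$ \cite[Lemma~A.1]{ABLV}.

We also recall two facts on harmonic polynomials; see \cite[Chapter~5]{ABR}. Every homogeneous polynomial $S$, real or complex, can be written uniquely as $S_0+|\xi|^2S_1$ with $S_0$ harmonic. If $S$ has degree $j$, then
\begin{equation}\label{eq:hobson}
S(\partial)\frac1{|x|}=(-1)^j(2j-1)!!\,\frac{S_0(x)}{|x|^{2j+1}}\qquad\text{for }x\neq0 .
\end{equation}

\begin{lem}\label{l:multipole}
Let $n$ be a smooth harmonic map outside a ball, satisfying \eqref{eq:ablv} with $n_\infty=e_3$, and let $u=(n_1,n_2)$. Then either $u=0$ for large $|x|$, or there exist $k\geq0$ and a nonzero pair $P=(P_1,P_2)$ of real homogeneous harmonic polynomials of degree $k$ such that
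\begin{equation}\label{eq:multipole}
|u-U|+|x|\,|\nabla(u-U)|\lesssim|x|^{-k-2},\qquad U=P(\partial)\frac1{|x|}.
\end{equation}
\end{lem}

\begin{proof}
The interior gradient estimate for $-\Delta n=|\nabla n|^2n$ on $B_{|x|/2}(x)$ improves \eqref{eq:ablv} to $|\nabla n|\lesssim|x|^{-2}$.

Suppose that $|u|\lesssim|x|^{-k-1}$, which is true for $k=0$. Then $|\Delta u|\lesssim|x|^{-k-5}$, so there is $u_1$ with $\Delta u_1=\Delta u$ and $|u_1|+|x||\nabla u_1|\lesssim|x|^{-k-5/2}$. The map $u-u_1$ is harmonic and $\mathcal O(|x|^{-k-1})$. Its expansion in spherical harmonics and \eqref{eq:hobson} give \eqref{eq:multipole}, with $P$ possibly zero. If $P=0$ we repeat the argument with $k+1$.

If this process never stops, then $u$ decays faster than any power. The Kelvin transform $v(y)=|y|^{-1}u(y/|y|^2)$ then vanishes to infinite order at $0$. For small $y\neq0$ it solves
\[
-\Delta v=|y|^{-4}|\nabla n|^2(y/|y|^2)\,v .
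\]
Both $v$ and this potential are bounded, so the equation holds across $0$. By the strong unique continuation theorem \cite{Aronszajn}, a solution of $|\Delta v|\leq C|v|$ that vanishes to infinite order at a point is zero near that point. Hence $u=0$ for large $|x|$.
\end{proof}

The first alternative does not occur for a ground state $(g,n)$ with $N\geq1$ particles. Indeed, $n$ is smooth in the connected set $\Omega_g$ away from a discrete set \cite{SU}. Unique continuation would therefore give $n\equiv e_3$. By \eqref{eq:H} and \eqref{eq:subadd} this would imply
\[
\cE_N=\sum_jF_s(R_j^{-1}e_3)>N\cE_1\geq\cE_N ,
\]
which is absurd. So every ground state has a first nonzero multipole $P$.

Next we glue a ground state to a distant translate of itself. The function $I$ below is the interaction predicted by the electrostatics analogy \cite{LPCS}, and for $k=0$ it is the Coulomb term of \cite{BLSV}. We only need an upper bound.

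\begin{prop}\label{p:glue}
Let $(g,n)$ be a ground state with $N$ particles and $n_\infty=e_3$, and let $k,P$ be as in Lemma~\ref{l:multipole}. Then, as $|a|\to\infty$,
\[
\cE_{2N}\leq2\cE_N+I(a)+\mathcal O(|a|^{-2k-2}),\qquad
I=-8\pi(-1)^k\,(P_1^2+P_2^2)(\partial)\frac1{|x|}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1.} The competitor. Let $q(v)=\sqrt{1-|v|^2}$. Fix $R_0\geq1$ such that $B_{R_0}$ contains the closures of the particles, and such that outside $B_{R_0}$ the map $n=(u,q(u))$ is smooth, $|u|\leq1/4$, and \eqref{eq:multipole} holds. Fix a smooth $\chi\colon\R^3\to[0,1]$ with $\chi=0$ on $B_{R_0}$ and $\chi=1$ outside $B_{2R_0}$.

Let $R=|a|$ be large, and write $f^a=f(\cdot-a)$ for any function $f$. We use the given particles together with their translates by $a$. We set $\tilde n=n$ in $B_{R_0}$, $\tilde n=n^a$ in $B_{R_0}(a)$, and elsewhere
\[
\tilde n=(\tilde u,q(\tilde u)),\qquad\tilde u=\chi^au+\chi u^a .
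\]
The surface energies are those of the two copies of $(g,n)$.

Let $H=\{|x|<|x-a|\}$, and let $H'$ be the opposite half-space. Denote by $\Pi$ their common boundary, and by $\nu=a/R$ its normal. Integrals below are taken outside the particles.

\medskip
\noindent\textbf{Step 2.} The energy in $H$. Let $\zeta=\tilde n-n$. It vanishes in $B_{R_0}$, and in $H\setminus B_{R_0}$ we have
\[
\zeta=(\xi,\zeta_3),\qquad \xi=\chi u^a,\qquad\zeta_3=q(u+\xi)-q(u).
\]
We use the identity from \cite[\S3]{ABLV}. Integrating by parts, with $-\Delta n=|\nabla n|^2n$ and $2n\cdot\zeta=-|\zeta|^2$, we get
\begin{equation}\label{eq:identity}
\int_H\big(|\nabla\tilde n|^2-|\nabla n|^2\big)=2\int_\Pi\partial_\nu n\cdot\zeta+\int_H\big(|\nabla\zeta|^2-|\nabla n|^2|\zeta|^2\big).
\end{equation}
There is no contribution from infinity, since $|\nabla n||\zeta|\lesssim|x|^{-3}$.

In $H$ we have $|x-a|\geq\max(|x|,R/2)$, hence
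\[
|u^a|\lesssim(R+|x|)^{-k-1},\qquad|\nabla u^a|\lesssim(R+|x|)^{-k-2}.
\]
Since $Dq(0)=0$, in $H\setminus B_{R_0}$ we also have
\[
|\zeta_3|\lesssim(|u|+|\xi|)|\xi|,\qquad|\nabla\zeta_3|\lesssim|\xi||\nabla u|+|x|^{-1}|\nabla\xi| .
\]
The shell $B_{2R_0}\setminus B_{R_0}$ therefore contributes $\mathcal O(R^{-2k-2})$ to $\int_H|\nabla\zeta|^2$. Outside $B_{2R_0}$ we have $\xi=u^a$, and
\[
\int_{H\setminus B_{2R_0}}|\nabla\zeta_3|^2\lesssim R^{-2k-2}\int|\nabla n|^2+\int_0^\infty\frac{ds}{(R+s)^{2k+4}}\lesssim R^{-2k-2}.
\]
Thus $\int_H|\nabla\zeta|^2\leq\int_H|\nabla n^a|^2+\mathcal O(R^{-2k-2})$.

On $\Pi$ we have $|x|=|x-a|\geq R/2$ and $|\partial_\nu n_3||\zeta_3|\lesssim|x|^{-4k-5}$. By \eqref{eq:multipole},
\[
\partial_\nu n\cdot\zeta=\partial_\nu U\cdot U^a+\mathcal O(|x|^{-2k-4})\qquad\text{on }\Pi .
\]
We insert these estimates in \eqref{eq:identity} and drop its last term, which is nonpositive:
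\begin{equation}\label{eq:inH}
\int_H|\nabla\tilde n|^2\leq\int_H\big(|\nabla n|^2+|\nabla n^a|^2\big)+2\int_\Pi\partial_\nu U\cdot U^a+\mathcal O(R^{-2k-2}).
\end{equation}

\medskip
\noindent\textbf{Step 3.} The interaction term. The analogue of \eqref{eq:inH} holds in $H'$, with the two copies exchanged and $\nu$ replaced by $-\nu$. Adding the two inequalities and the surface energies gives
\[
\cE_{2N}\leq2\cE_N+2\int_\Pi\big(\partial_\nu U\cdot U^a-\partial_\nu U^a\cdot U\big)+\mathcal O(R^{-2k-2}).
\]
In $H$, the map $U^a$ is harmonic and $\Delta U=-4\pi P(\partial)\delta_0$. By Green's formula the integral equals
\[
-4\pi(-1)^k\big(P(\partial)\cdot U^a\big)(0)=\tfrac12I(-a).
\]
Since $I$ is even, this proves the proposition.
\end{proof}

\begin{lem}\label{l:sign}
The function $I$ is homogeneous of degree $-2k-1$, and it is negative in some direction.
\end{lem}

\begin{proof}
If $k=0$, then $I=-8\pi|P|^2/|x|<0$. Let $k\geq1$, and let $S_0$ be the harmonic part of $S=P_1^2+P_2^2$. By \eqref{eq:hobson}, $I$ is a nonzero multiple of $S_0(x)/|x|^{4k+1}$. As $S_0$ has mean zero on the unit sphere, it suffices to show that $S_0\neq0$.

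If $S_0=0$, then $|\xi|^2$ divides $(P_1+iP_2)(P_1-iP_2)$. The polynomial $\xi_1^2+\xi_2^2+\xi_3^2$ is irreducible over $\mathbb C$, so it divides one of the two factors. That factor is harmonic, hence zero. Since $P_1$ and $P_2$ are real, this gives $P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:binding}]
(i) If $\cE_N$ is attained, apply Proposition~\ref{p:glue} with $a$ large in a direction where $I<0$. This gives $\cE_{2N}<2\cE_N$. In general, Lemma~\ref{l:cc} gives $\cE_N=\sum_i\cE_{N_i}$ with each $\cE_{N_i}$ attained, and then
\[
\cE_{2N}\leq\sum_i\cE_{2N_i}<2\sum_i\cE_{N_i}=2\cE_N .
\]

(ii) In view of Lemma~\ref{l:cc}, only the bound on $m$ remains to be proved. For $J\subset\{1,\dots,m\}$ let $N_J=\sum_{i\in J}N_i$. From $\cE_N=\sum_i\cE_{N_i}$ and \eqref{eq:subadd} we get $\cE_{N_J}=\sum_{i\in J}\cE_{N_i}$.

Suppose that $N_J=N_{J'}$ for two different subsets. Removing their intersection, we may take them disjoint and nonempty. Then $\cE_{2N_J}=\cE_{N_{J\cup J'}}=2\cE_{N_J}$, contradicting (i). So the $2^m$ numbers $N_J$ are distinct elements of $\{0,\dots,N\}$, and $2^m\leq N+1$.

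(iii) Let $N$ be the smallest minimizer of $j\mapsto\cE_j/j$ on $\{1,\dots,2M\}$. By (i) we must have $2N>2M$. Since $\cE_j/j>\cE_N/N$ for all $j<N$, the identity $\cE_N=\sum_i\cE_{N_i}$ forces $m=1$.
\end{proof}

\section{Aggregation at low concentration}\label{s:aggregation}

In this section $C$ and $C_0$ are absolute constants.

\begin{proof}[Proof of Theorem~\ref{t:aggregation}]
By \eqref{eq:mu} and Theorem~\ref{t:binding}(i), we have $\cE_j/j>\cE_{2j}/2j\geq\mu$ for all $j\geq1$. Hence
\[
\gamma=\min_{1\leq j\leq K}(\cE_j-j\mu)>0 .
\]
Let $R=\Lambda^{K+1}$, with $\Lambda\geq8$ to be chosen. Call a center $x_j$ \emph{sparse} if $B_R(x_j)$ contains at most $K$ centers. Assume that $E(g,n)\leq N(\mu+1)$ and that more than $\varepsilon N$ centers are sparse. We show that $E(g,n)$ exceeds $N\mu$ by a fixed multiple of $N$.

\medskip
\noindent\textbf{Step 1.} Selection of disjoint balls. A ball of radius $R/2$ that contains a sparse center contains at most $K$ centers. So any ball of radius $2R$ contains at most $C_0K$ sparse centers. A maximal family of sparse centers at mutual distances at least $2R$ therefore has at least $\varepsilon N/(C_0K)$ elements.

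The balls $B_R(x_j)$ around these centers are disjoint. Consequently at least $\varepsilon N/(2C_0K)$ of them carry a Dirichlet energy at most
\[
M=2C_0K(\mu+1)/\varepsilon .
\]
Let $J$ be the number of these balls. Note that $M$ does not depend on $\Lambda$.

\medskip
\noindent\textbf{Step 2.} Removal of small clusters. Let $B_R(x_j)$ be one of the $J$ balls. One of the $K$ annuli $\{\Lambda^i\leq|x-x_j|<\Lambda^{i+1}\}$, $1\leq i\leq K$, contains no center. The annulus $\{2\Lambda^i<|x-x_j|<\Lambda^{i+1}/2\}$ then meets no particle, and it encloses between $1$ and $K$ particles.

Choose $\Lambda$ so large that Lemma~\ref{l:cut} applies with $L=\Lambda/4$, with an error $CM/\log L\leq\gamma/2$. Apply it in each of the $J$ balls. We obtain clusters of sizes $N_1,\dots,N_J\leq K$, and a remaining configuration of $N'$ particles. Since $\cE_{N'}\geq N'\mu$,
\[
E(g,n)\geq\cE_{N'}+\sum_{i=1}^J\Big(\cE_{N_i}-\frac\gamma2\Big)\geq N\mu+\frac{J\gamma}{2}\geq N\Big(\mu+\frac{\varepsilon\gamma}{4C_0K}\Big).
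\]
The theorem follows with any $\delta<\min(1,\varepsilon\gamma/(4C_0K))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:container}]
Let $3\delta$ be the constant given by Theorem~\ref{t:aggregation}. By \eqref{eq:mu} and Lemma~\ref{l:cut}, for some $M$ there is a configuration of $M$ particles with energy at most $M(\mu+\delta)$ and $n=e_3$ outside a ball. There is also a one-particle configuration of finite energy with $n=e_3$ outside a ball.

If $N$ is large and $N/L^3$ is small, we can place in the cube, well separated, $\lfloor N/M\rfloor$ copies of the first and fewer than $M$ copies of the second. This gives $\cE_{N,L}\leq N(\mu+2\delta)$, and Theorem~\ref{t:aggregation} applies.
\end{proof}

\section{Chains}\label{s:chain}

In this section we prove Theorem~\ref{t:chain}. Constants are absolute, except in the far-field expansion (iv). We write $\Omega$ for the exterior of the balls.

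To a function $\psi(r,z)$ we associate the director $n_\psi=\sin\psi\,e_r+\cos\psi\,e_3$, with energy
\[
E(\psi)=\int_\Omega e(\psi)\,dx,\qquad e(\psi)=|\nabla\psi|^2+\frac{\sin^2\psi}{r^2}.
\]
Let $\theta_b\in[0,\pi]$ be the angle between $x-be_3$ and $e_3$. The anchoring condition reads $\psi=\theta_{z_j}$ on the $j$-th sphere.

We denote by $\psi^0$ the angle between $X=x+(|x|^2-1)e_3$ and $e_3$, for $|x|\geq1$. There, $X$ has a single zero, which is nondegenerate and lies on the axis, and $\psi^0=\theta_0$ on the unit sphere. Moreover $\psi^0+|x||\nabla\psi^0|\lesssim1/|x|$ in the region $\{|z|\leq r/2\}$, and $|\nabla n_{\psi^0}|\lesssim|x|^{-2}$ at infinity. In particular $\cC_1\leq E(\psi^0)<\infty$.

The reduction to a scalar problem uses a known symmetrization by averages over circles; see \cite{Sandier} and \cite[Theorem~B]{DSZ} for arguments of this kind.

\begin{lem}\label{l:sym}
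Fix the positions of the balls, and let $n$ satisfy \eqref{eq:T} and the anchoring condition. Define $\psi\in[0,\pi]$ by $\cos\psi=\fint n_3\,d\varphi$. Then $n_\psi$ satisfies the anchoring condition and has energy at most that of $n$.

If $n$ minimizes the energy among such directors, then $n=n_\psi$. In that case $\psi$ is smooth in $\overline\Omega\cap\{r>0\}$, where it satisfies
\begin{equation}\label{eq:psi}
\Delta\psi=\frac{\sin\psi\cos\psi}{r^2},\qquad0<\psi<\pi .
\end{equation}
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(d\varphi/2\pi)$, and let $\nabla'$ be the gradient in $(r,z)$. By \eqref{eq:T}, the map $v=n-\cos\psi\,e_3$ has mean zero in $\varphi$, and $\|v\|=\sin\psi$. Therefore
\[
\|\partial_\varphi n\|^2\geq\sin^2\psi,\qquad
\|\nabla'n\|^2=|\nabla'\cos\psi|^2+\|\nabla'v\|^2\geq|\nabla'\cos\psi|^2+|\nabla'\sin\psi|^2=|\nabla'\psi|^2 .
\]
The anchoring condition is clearly preserved, and this proves the first claim.

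If $n$ is minimizing then so is $n_\psi$. Hence $\psi$ solves the equation in \eqref{eq:psi}, and is smooth away from the axis. The strict bounds follow from the strong maximum principle. Equality must hold in the inequalities above. Since
\[
\|\nabla'v\|^2=|\nabla'\sin\psi|^2+\sin^2\psi\,\|\nabla'(v/\sin\psi)\|^2,
\]
the map $v/\sin\psi$ does not depend on $(r,z)$. By the anchoring condition it equals $e_r$.
\end{proof}

From now on we extend $\psi$ by $\theta_{z_j}$ inside the $j$-th ball. We use two elementary facts. If $b<b'$, then $\theta_b\leq\theta_{b'}$. Also, $\theta_b$ and $\pi-\theta_{b'}$ are two angles of the triangle with vertices $be_3$, $b'e_3$, $x$. Comparing the opposite sides gives, for $r>0$,
\begin{equation}\label{eq:triangle}
\theta_b\leq\pi-\theta_{b'}\quad\Longleftrightarrow\quad|x-b'e_3|\leq|x-be_3|,
\end{equation}
and the same equivalence with both inequalities reversed.

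\begin{lem}\label{l:barriers}
Let $n_\psi$ be a minimizer as in Lemma~\ref{l:sym}, with $n_\infty=e_3$. Then, for $r>0$,
\begin{align}
\psi&\leq\min\Big(\theta_{z_N},\ \pi-\theta_{z_1-2},\ 2\arctan\frac2r\Big)&&\text{in }\R^3,\label{eq:upper}\\
\psi&\geq\frac14\sum_{j=1}^N\frac{r}{|x-z_je_3|^3}&&\text{in }\Omega.\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1.} The three barriers. Let $\Theta$ be any of the three functions in \eqref{eq:upper}. It solves the equation in \eqref{eq:psi} and has infinite energy in $\Omega$. It satisfies $\psi\leq\Theta$ in the balls. For the first function this is the monotonicity of $\theta_b$, and for the second it is \eqref{eq:triangle}. For the third it follows from $r\tan(\theta_{z_j}/2)\leq2|x-z_je_3|$.

We claim that
\begin{equation}\label{eq:barriermin}
\int_{\R^3}\big(e(\phi)-e(\Theta)\big)\geq0\qquad\text{if }\Theta\leq\phi\leq\pi\text{ and }\phi=\Theta\text{ outside a compact set}.
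\end{equation}
For the first two functions, $n_\Theta$ is a translate of $x/|x|$, up to a reflection of the target. The claim then follows from the theorem of Brezis, Coron and Lieb \cite[Theorem~7.1]{BCL} that $x/|x|$ minimizes the Dirichlet energy in a ball for its own boundary values.

For the third function, $\phi$ goes from $\pi$ at $r=0$ to $0$ at infinity in almost every horizontal plane. In such a plane,
\begin{equation}\label{eq:bogo}
\int_{\R^2}e(\phi)\geq4\pi\int_0^\infty|\partial_r\cos\phi|\,dr\geq8\pi,
\end{equation}
and equality holds for $\phi=\Theta$. This proves the claim.

\medskip
\noindent\textbf{Step 2.} The upper bound. Apply Lemma~\ref{l:cut} to $n_\psi$ with $y=0$ and $d,L\to\infty$, followed by the symmetrization of Lemma~\ref{l:sym}. The constant value of the inner director is the normalized mean of $n_\psi$ over a large sphere, which is $e_3$. We obtain compactly supported functions $\psi_d$, equal to $\psi$ in $B_d$, with $E(\psi_d)\leq E(\psi)+o(1)$.

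For any two functions we have, almost everywhere,
\begin{equation}\label{eq:maxmin}
e(\max(\phi_1,\phi_2))+e(\min(\phi_1,\phi_2))=e(\phi_1)+e(\phi_2).
\end{equation}
Together with \eqref{eq:barriermin} for $\phi=\max(\psi_d,\Theta)$, this gives $E(\min(\psi_d,\Theta))\leq E(\psi_d)$. Letting $d\to\infty$, we find that $\tilde\psi=\min(\psi,\Theta)$ is also a minimizer.

Thus $\tilde\psi\leq\Theta$ are two solutions of the same equation in $\Omega\cap\{r>0\}$. They are different, because $\tilde\psi$ has finite energy. By the strong maximum principle $\tilde\psi<\Theta$ there, which means that $\psi<\Theta$.

\medskip
\noindent\textbf{Step 3.} The lower bound. By \eqref{eq:psi} we have $\Delta\psi\leq\psi/r^2$. So $\psi\cos\varphi$ is nonnegative and superharmonic in $\Omega\cap\{x_1>0\}$. The function $\frac14\sum_jx_1/|x-z_je_3|^3$ is harmonic there, and vanishes on $\{x_1=0\}$ and at infinity. On each sphere we have $\psi\geq\sin\psi=r$, and
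\[
\sum_j|x-z_je_3|^{-3}\leq1+2\sum_{i\geq1}(2i-1)^{-3}<4 .
\]
The maximum principle gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
\textbf{Step 1.} Two optimal chains bind. Assume that $\cC_N$ and $\cC_M$ are attained, by $\psi_-$ and $\psi_+$, both with $n_\infty=e_3$. Translate them so that the highest center of the first chain is $0$ and the lowest center of the second is $4e_3$. By \eqref{eq:upper},
\[
\psi_-\leq\theta_0,\qquad\psi_+\leq\pi-\theta_2 .
\]
In a ball of the second chain, centered at $be_3$ with $b\geq4$, we have $\psi_-\leq\theta_0\leq\theta_b=\psi_+$. In a ball of the first chain, centered at $be_3$ with $b\leq0$, \eqref{eq:triangle} gives $\psi_+\leq\pi-\theta_2\leq\theta_b=\psi_-$. So $\max(\psi_-,\psi_+)$ satisfies the anchoring condition on all $N+M$ balls.

Integrate \eqref{eq:maxmin} over $\R^3$. The energies of the extensions inside the balls cancel, and we get
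\[
\cC_{N+M}\leq\cC_N+\cC_M-\int_{\R^3}e(\min(\psi_-,\psi_+)).
\]
On the set $\{r\leq1,\ |z-2|\leq1/2\}$, Lemma~\ref{l:barriers} gives $r/108\leq\min(\psi_-,\psi_+)\leq\pi/2$. The last integral is therefore at least an absolute constant $c>0$.

\medskip
\noindent\textbf{Step 2.} Existence. By Remark~\ref{r:symcc}, $\cC_N=\sum_{i=1}^m\cC_{N_i}$ with each $\cC_{N_i}$ attained. If $m\geq2$, then Step~1 applied to the first two clusters, together with subadditivity, gives $\cC_N\leq\cC_N-c$. Hence $m=1$ and $\cC_N$ is attained. Step~1 now proves \eqref{eq:chainbinding} for all $N$ and $M$. Property (i) is Lemma~\ref{l:sym}.

\medskip
\noindent\textbf{Step 3.} Properties (ii) and (iv). The first variation along the flow of $V$ is linear in $V$, and by \eqref{eq:T} it is unchanged when $V$ is replaced by $TV\circ T$. We may thus assume that $V=TV\circ T$. Then $V$ is vertical near each ball, and for short times its flow preserves the class that defines $\cC_N$. So the first variation vanishes. The same averaging, applied to variations of the values of $n$, shows that $n$ is weakly harmonic. This proves (ii).

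In particular $n$ is a stationary harmonic map, so \eqref{eq:ablv} and Lemma~\ref{l:multipole} apply. By \eqref{eq:lower}, the second alternative of that lemma holds, with $k\leq1$. Since $u=\sin\psi\,(\cos\varphi,\sin\varphi)$, we must have $k=1$ and $U=p\,(x_1,x_2)/|x|^3$ for some $p\in\R$. Then \eqref{eq:lower} gives $p\geq N/4$.

\medskip
\noindent\textbf{Step 4.} The energy between two consecutive centers is bounded. From \eqref{eq:upper} and \eqref{eq:psi} we have $\psi\leq4/r$ and $|\Delta\psi|\leq4/r^3$. Interior and boundary gradient estimates then give
\begin{equation}\label{eq:offaxis}
\psi\lesssim r^{-1},\qquad|\nabla\psi|\lesssim r^{-2}\qquad\text{in }\Omega\cap\{r\geq1/2\}.
\end{equation}
The constants are absolute, because the parts of different spheres lying in $\{r\geq1/4\}$ are uniformly separated.

Translate so that $z_j=0$ and $z_{j+1}=D$. We define a competitor for the $j$ lowest balls. It equals $\psi$ in $\{z\leq0\}$, and
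\[
\eta\psi+(1-\eta)\psi^0\quad\text{in }\{z>0\}\setminus B_1,\qquad\text{where }\eta=(1-2z/r)_+ .
\]
The set $\{z>0,\ \eta>0\}\setminus B_1$ lies in $\{r\geq1/2\}$ and meets no other ball. By \eqref{eq:offaxis} and the properties of $\psi^0$, this competitor has energy at most $C$ in $\{z>0\}$. Hence
\[
\int_{\Omega\cap\{z<0\}}e(\psi)\geq\cC_j-C .
\]
The same construction below the plane $\{z=D\}$, with $\psi^0(\cdot-De_3)$, gives $\int_{\Omega\cap\{z>D\}}e(\psi)\geq\cC_{N-j}-C$. Since $\cC_N\leq\cC_j+\cC_{N-j}$, we conclude that
\begin{equation}\label{eq:slab}
\int_{\Omega\cap\{0<z<D\}}e(\psi)\lesssim1 .
\end{equation}
Together with Lemma~\ref{l:gap}, this proves the lower bound in (iii).

\medskip
\noindent\textbf{Step 5.} The upper bound on the gaps. Assume that $D$ is large. By \eqref{eq:slab} there is a plane $\Pi=\{z=z_0\}$, with $1<z_0<D-1$, such that $\int_\Pi e(\psi)\lesssim1/D$. The first inequality in \eqref{eq:bogo} then shows that $\psi\leq\pi/2$ on $\Pi$, so that $\psi\lesssim\sin\psi$ there. Using \eqref{eq:offaxis} for $r\geq\sqrt D$, we obtain
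\[
\int_\Pi(1+r)\Big(|\partial_r\psi|^2+\frac{\psi^2}{r^2}\Big)\lesssim\frac{\sqrt D}{D}+\int_{\sqrt D}^\infty\frac{dr}{r^2}\lesssim\frac1{\sqrt D}.
\]
Consequently the function
\[
\phi(r,z)=\psi(r,z_0)\Big(1-\frac{|z-z_0|}{1+r}\Big)_+
\]
satisfies $\int_{\R^3}e(\phi)\lesssim D^{-1/2}$.

Taking $\psi$ below $\Pi$ and $\phi$ above it gives a competitor for $\cC_j$. The opposite choice gives a competitor for $\cC_{N-j}$. Therefore
\[
\cC_j+\cC_{N-j}\leq\cC_N+CD^{-1/2}.
\]
By \eqref{eq:chainbinding} this forces $D\leq(C/c)^2$, which completes the proof.
\end{proof}

\appendix

\section{Extension of maps with small energy}\label{a:ext}

The following lemma is of a standard type; compare \cite{SU,BN}. We give the proof because the equivariance of the extension matters in Remark~\ref{r:symcc}.

\begin{lem}\label{l:ext}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Any $f\in H^1(\partial B_\rho;\Sp^2)$ with $\int_{\partial B_\rho}|\nabla f|^2\leq\varepsilon_0$ has an extension $\tilde f\in H^1_{loc}(\R^3;\Sp^2)$ such that
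\[
\int_{\R^3}|\nabla\tilde f|^2\leq C\rho\int_{\partial B_\rho}|\nabla f|^2 .
\]
Outside $B_{2\rho}$, the map $\tilde f$ is constant and equal to the normalized mean of $f$. If $f\circ A=Af$ for some $A\in O(3)$, then $\tilde f\circ A=A\tilde f$.
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. Let $\sigma^2=\int_{\partial B_1}|\nabla f|^2$, and let $h$ be the harmonic extension of $f$ to $B_1$. Comparison with $f(x/|x|)$ gives $\int_{B_1}|\nabla h|^2\leq\sigma^2$. Hence $|\nabla h|\lesssim\sigma$ in $B_{1/2}$.

We claim that $1-|h|\lesssim\sigma$. Let $0<|x|<1$ and $\delta=1-|x|$. For $i\geq0$, let $D_i=\partial B_1\cap B_{2^i\delta}(x/|x|)$, and let $f_i$ be the mean of $f$ on $D_i$. The two-dimensional Poincar\'e inequality gives $\fint_{D_i}|f-f_i|\lesssim\sigma$. Since $|D_{i+1}|\leq4|D_i|$, it follows that
\[
\fint_{D_i}|f-f_0|\lesssim(i+1)\sigma .
\]
With $D_{-1}=\emptyset$, the Poisson kernel at $x$ is at most $C2^{-i}/|D_i|$ on $D_i\setminus D_{i-1}$. Summing over $i$ gives $|h(x)-f_0|\lesssim\sigma$. Also $1-|f_0|\leq\fint_{D_0}|f-f_0|\lesssim\sigma$, and the claim follows.

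Now extend $h$ to $|x|\geq1$ by the formula $h\big((2-|x|)_+\,x/|x|\big)$. This change of variables is Lipschitz, and it is bi-Lipschitz on $\{1\leq|x|\leq3/2\}$. By the two bounds on $\nabla h$ above, the extended map has energy at most $C\sigma^2$. If $\varepsilon_0$ is small then $|h|\geq1/2$, and $\tilde f=h/|h|$ has the required properties.
\end{proof}

\end{document}
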